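\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Amenability and uniqueness without reduction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

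Voiculescu's Weyl--von Neumann theorem \cite{Voiculescu}, in the form given to it by
Hadwin \cite{Hadwin}, says that the ranks of the operators $\phi(a)$ determine a
nondegenerate representation $\phi$ of a C*-algebra up to approximate unitary equivalence.
Ding and Hadwin \cite{DingHadwin} asked what remains of this when $\mathbb{B}(\h)$ is
replaced by another von Neumann algebra. Ciuperca, Giordano, Ng and Niu \cite{CGNN} showed
that a weak* version holds when the domain is nuclear or the codomain is semidiscrete. They
also showed that this uniqueness property characterizes nuclear C*-algebras and properly
infinite semidiscrete von Neumann algebras.

The purpose of this paper is to give a short proof of these results, which treats all
codomains at once. We first recall the notions involved.

\begin{df}
Let $\phi, \psi : \A \to \B$ be *-homomorphisms of C*-algebras, with $\B$ unital.
\begin{enumerate}
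\item[(a)] They are \emph{weakly approximately unitarily equivalent} if each is a pointwise
$\sigma(\B,\B^*)$-limit of unitary conjugates of the other. They have the same
\emph{C*-rank} if $d_\tau(\phi(a)) = d_\tau(\psi(a))$ for all $a \in \A_+$ and all lower
semicontinuous traces $\tau$ on $\B$. (See the notations below.)
\item[(b)] Let $\B$ be a von Neumann algebra. They are \emph{weak* approximately unitarily
equivalent} if each is a pointwise weak* limit of unitary conjugates of the other. They
have the same \emph{W*-rank} if $\supp \phi(a) \sim \supp \psi(a)$ for all $a \in \A_+$.
We call $\phi$ \emph{nondegenerate} if $1_\B$ lies in the weak* closure of $\phi(\A)$.
\end{enumerate}
\end{df}

\begin{thm}\label{thm:uniqueness}
Let $\phi,\psi$ be nondegenerate *-homomorphisms from a C*-algebra $\A$ to a von Neumann
algebra $\Mul$, where $\A$ is nuclear or $\Mul$ is semidiscrete. Consider the conditions:
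\begin{enumerate}
\item $\phi$ and $\psi$ have the same W*-rank.
\item $\tau(\phi(a)) = \tau(\psi(a))$ for all $a \in \A_+$ and all normal traces $\tau$ on
$\Mul$.
\item $\phi$ and $\psi$ are weak* approximately unitarily equivalent.
\end{enumerate}
Then $(1) \Rightarrow (2) \Leftrightarrow (3)$. All three are equivalent when $\Mul$ is
countably decomposable, or is a direct product of such algebras.
\end{thm}

\begin{thm}\label{thm:semidiscrete}
A properly infinite von Neumann algebra $\Mul$ is semidiscrete if and only if any two
nondegenerate *-homomorphisms from a C*-algebra to $\Mul$ with the same W*-rank are weak*
approximately unitarily equivalent.
\end{thm}

Let $\tilde\A$ denote $\A$ if $\A$ is unital, and its unitization otherwise.

\begin{thm}\label{thm:nuclear}
For any C*-algebra $\A$, the following conditions are equivalent:
\begin{enumerate}
\item $\A$ is nuclear.
\item Any two nondegenerate *-homomorphisms from $\A$ to a von Neumann algebra $\Mul$ with
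the same W*-rank are weak* approximately unitarily equivalent.
\item Two unital *-homomorphisms from $\tilde\A$ to any unital C*-algebra $\B$ are weakly
approximately unitarily equivalent exactly when they have the same C*-rank.
\end{enumerate}
For separable $\A$, it is enough to test $(2)$ on algebras $\Mul$ with separable predual,
and $(3)$ on separable algebras $\B$.
\end{thm}

\begin{rem}
These are Theorems 1.2, 1.3 and 1.4 of \cite{CGNN} (we use the numbering of the 2012
preprint), with the trace condition added and with two adjustments. The wording of the
preprint is false without them.

First, the unit has to be accounted for. Take $\A = \mathbb{C}$, $\phi(1) = 1$, and let
$\psi(1) \neq 1$ be an infinite projection in $\mathbb{B}(\ell^2)$. The W*-ranks and the
C*-ranks agree, but $\phi$ is its own only unitary conjugate. Assuming nondegeneracy loses
nothing, since Theorem \ref{thm:uniqueness} decides the equivalence of arbitrary maps once
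a unit is adjoined to $\A$.

Second, the weak* topology does not distinguish infinite cardinals. Take
$\A = \mathbb{C}^2$ and $\dim \h = \aleph_1$. Let $\phi,\psi : \A \to \mathbb{B}(\h)$ be
unital, with $\phi(1,0)$ of rank $\aleph_0$ and $\psi(1,0)$ of rank and corank $\aleph_1$.
Then (2) and (3) of Theorem \ref{thm:uniqueness} hold, while (1) fails. So equality of
W*-rank is necessary only under a countability assumption. Under that assumption its
necessity requires no amenability, which is why we do not repeat it in Theorems
\ref{thm:semidiscrete} and \ref{thm:nuclear}. Hua and White \cite{HuaWhite} also quote the
results of \cite{CGNN} as sufficiency statements for nondegenerate maps.
\end{rem}

In \cite{CGNN}, uniqueness is proved for finite algebras and then for infinite factors type
by type, using Hadwin's theorem, excision of pure states and quasicentral approximate units.
Direct integrals, measurable selection and a reduction to the separable case complete the
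proof. The later treatments known to us concern finite codomains (\cite{HLLS},
\cite[Proposition 9.2]{TC}) or factors (\cite{HMS}, which builds on
\cite[Lemma 3.4]{CGNN}).

We keep three ideas from \cite{CGNN}: the finite case, which is a well-known consequence of
Connes' theorem; the splitting of $\psi$ into a compact and an essential part, which goes
back to \cite{Voiculescu} and \cite{Arveson}; and, for the converses, the comparison of two
full maps, one of which takes values in a type I factor. None of the tools listed in the
previous paragraph is needed. There are three simplifications.

\begin{itemize}
\item The essential part is handled over an arbitrary centre by separating a point from a
closed cone in $\mathbb{R}^m$ (Lemma \ref{lem:cone}).
\item We construct only contractions, so the two parts can simply be added. The Russo--Dye
theorem then supplies the unitaries, for von Neumann algebra and C*-algebra codomains alike
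(Lemma \ref{lem:unitary}). Since the hypothesis is on traces, the Ortega--R{\o}rdam--Thiel
comparison theorem used in \cite{CGNN} is not needed either.
\item Both converses come from applying a slice map, which exhibits the factorizations
through matrix algebras directly (Lemma \ref{lem:test}). Hyperfiniteness plays no role
there, nor does the theorem that injectivity of $\A^{**}$ implies nuclearity of $\A$.
\end{itemize}

\bigskip
\noindent
{\bf Notations and background:} A \emph{trace} on a C*-algebra $\B$ is an additive,
positively homogeneous map $\tau : \B_+ \to [0,\infty]$ with $\tau(x^*x) = \tau(xx^*)$. It
need not be semifinite. We put $d_\tau(b) = \sup_{\epsilon>0} \tau(f_\epsilon(b))$, where
$f_\epsilon(t) = \min(t/\epsilon,1)$. Lower semicontinuity refers to the norm; by
\cite[Lemma 2.2]{KirchbergRordam} it can be tested on increasing nets, as in \cite{CGNN}.
A normal trace is weak* lower semicontinuous and satisfies $d_\tau(b) = \tau(\supp b)$.

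For a state $\omega$, let $\|x\|_\omega = \omega(x^*x)^{1/2}$. Limits of maps into a von
Neumann algebra are pointwise weak* limits unless we say otherwise. An element has
\emph{finite rank} if its range projection is finite; these elements form a self-adjoint
ideal. The central support of a projection $e$ is $c(e)$, and $0$ counts as properly
infinite. We use the comparison theory of \cite[Chapter 6]{KR}, in particular
\cite[Theorem 6.3.4]{KR}:
\begin{equation}\label{eq:KR}
\begin{gathered}
\text{if $e$ is properly infinite, $f$ is countably decomposable}\\
\text{and $f \leq c(e)$, then $f \precsim e$.}
\end{gathered}
\end{equation}

Nuclearity (resp.\ semidiscreteness) means that the identity is a pointwise norm (resp.\
weak*) limit of maps which factor through matrix algebras by completely positive
contractions. See \cite[Sections 2.3 and 3.8]{BO} for the equivalent definitions. We rely on
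the following classical results.
\begin{enumerate}
\item[(A)] Semidiscrete algebras are injective, and so are the weak closures of
representations of nuclear C*-algebras \cite{EffrosLance}. Injectivity passes to corners, to
ranges of conditional expectations, and to crossed products by $\mathbb{R}$
\cite[Section 6]{Connes}.
\item[(B)] In an injective von Neumann algebra with a faithful normal tracial state $\tau$,
any finite set can be approximated in $\|\cdot\|_\tau$ from a finite dimensional unital
*-subalgebra (\cite{Connes}, \cite[Chapter XVI]{Takesaki}).
\item[(C)] The crossed product of a von Neumann algebra by the modular group of a faithful
normal semifinite weight is semifinite \cite[Theorem XII.1.1]{Takesaki}.
\end{enumerate}
The proof in \cite{CGNN} also rests on the basic theory of injectivity and on (B). We use
(C) once, in place of the theorem that almost all fibres of a semidiscrete algebra are
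semidiscrete.

\section{Traces and finite von Neumann algebra codomains}

This section collects three known facts. The first two translate between ranks and traces.

\begin{lem}\label{lem:dimension}
Let $\phi,\psi : \A \to \B$ be *-homomorphisms and let $\tau$ be a lower semicontinuous
trace on $\B$. Then $d_\tau \circ \phi = d_\tau \circ \psi$ on $\A_+$ if and only if
$\tau \circ \phi = \tau \circ \psi$ on $\A_+$.
\end{lem}

\begin{proof}
The ``if'' part holds by the definition of $d_\tau$. For $b \in \B_+$ and $\delta > 0$, put
$g_k = f_\delta((b-k\delta)_+)$. Then
$\tau(g_k) \leq d_\tau((b-k\delta)_+) \leq \tau(g_{k-1})$ for $k \geq 1$, and summing gives
\[
\tau((b-\delta)_+) \leq \delta \sum_{k \geq 1} d_\tau((b-k\delta)_+) \leq \tau(b).
\]
So the middle term tends to $\tau(b)$ as $\delta \to 0$, which proves the ``only if'' part.
\end{proof}

A normal tracial state $\tau$ on a corner $p\Mul p$ extends to a normal trace on $\Mul$. The
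extension is $x \mapsto \sum_i \tau(v_i^* x v_i)$, where the $v_i$ are partial isometries
with $v_i^*v_i \leq p$ and $\sum_i v_iv_i^* = c(p)$.

\begin{lem}\label{lem:comparison}
Let $e,f \in \Mul$ be projections with $\tau(e) = \tau(f)$ for all normal traces $\tau$. If
$e$ is finite, or if $\Mul$ is a direct product of countably decomposable algebras, then
$e \sim f$.
\end{lem}

\begin{proof}
The hypothesis passes to central summands. By the comparison theorem we may thus replace
$e,f$, in some order, by projections $p \leq q$, where either $p$ is finite, or $p$ is
properly infinite and $\Mul$ is countably decomposable. The trace which is $0$ on
$\Mul_+ c(p)$ and $\infty$ elsewhere shows that $q \leq c(p)$. So (\ref{eq:KR}) settles the
second case. In the first case, if $q \neq p$, there is a nonzero $p' \leq p$ with
$p' \precsim q-p$. Extending a normal tracial state $\tau$ of $p\Mul p$ with $\tau(p')>0$
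gives $\tau(q) > \tau(p)$, a contradiction.
\end{proof}

The next argument is that of \cite[Proposition 2.1]{CGNN}; see \cite{HuaWhite} for its
history.

\begin{prop}\label{prop:finite}
Let $\phi,\psi$ be *-homomorphisms from a *-algebra $\C$ to a finite von Neumann algebra
$\Mul$, with $\tau\circ\phi = \tau\circ\psi$ for all normal tracial states $\tau$. If
$\psi(\C)$ lies in an injective von Neumann subalgebra of $\Mul$, then $\psi$ is a limit of
unitary conjugates of $\phi$.
\end{prop}

\begin{proof}
It is enough to approximate a finite set in one seminorm $\|\cdot\|_\tau$. Cutting by the
support of $\tau$, we may suppose that $\tau$ is faithful. The von Neumann algebra $\Pa$
generated by $\psi(\C)$ and $1$ is the range of a conditional expectation, so it is
injective. Since $\tau\circ\phi = \tau\circ\psi$, the assignment $\psi(c) \mapsto \phi(c)$
extends to a normal unital *-homomorphism $\alpha : \Pa \to \Mul$. By density, $\alpha$
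preserves every normal tracial state of $\Mul$, so $\alpha(p) \sim p$ for all projections
$p \in \Pa$. Hence, for any finite dimensional unital *-subalgebra $F \subseteq \Pa$, there
is a unitary $u \in \Mul$ with $u^*\alpha(x)u = x$ on $F$. Then
\[
\|u^*\phi(c)u - \psi(c)\|_\tau \leq 2\|\psi(c) - x\|_\tau \qquad (c \in \C,\ x \in F),
\]
and (B) finishes the proof.
\end{proof}

\section{Compressions in properly infinite corners}

In this section $\Mul$ is any von Neumann algebra, $\Z$ is its centre, and
$\phi : \A \to \Mul$ is a unital *-homomorphism. No amenability is assumed.

A central projection $z$ is \emph{near} a character $\chi$ of $\Z$ if $\chi(z) = 1$. The
formula
\[
|x|_\chi = \inf\{ \|xz\| : z \text{ is near } \chi \}
\]
defines a C*-seminorm on $\Mul$, and $|x - \chi(x)1|_\chi = 0$ for $x \in \Z$.

\begin{lem}\label{lem:scalar}
Let $f$ be a properly infinite projection, $x_1,\dots,x_m \in f\Mul f$ and $\epsilon>0$.
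There are an isometry $w$ of $f\Mul f$ and scalars $\lambda_k$ with
$|w^*x_kw - \lambda_k f|_\chi < \epsilon$ for all $k$.
\end{lem}

\begin{proof}
Such an inequality survives when $w$ is multiplied on the right by another isometry. By
induction, it is therefore enough to treat one self-adjoint $x$. By norm approximation we may
take $x = \sum_j \mu_j p_j$, with finitely many projections $p_j$ of sum $f$. The comparison
theorem gives an index $l$ and a $z$ near $\chi$ with $p_jz \precsim p_lz$ for all $j$. Since
$fz$ is properly infinite, so is $p_lz$, and hence $fz \sim p_lz$. Choose $v$ with
$v^*v = fz$ and $vv^* = p_lz$. Then $w = v + f(1-z)$ satisfies $zw^*xw = \mu_l fz$.
\end{proof}

Call a linear map $\theta$ from $\A$ to $\Z$ or to $\M_n(\Z)$ \emph{essential} if
$z\theta(a) = 0$ whenever $z$ is a central projection and $z\phi(a)$ has finite rank. The
next lemma is a form of Glimm's lemma over the centre. For a single operator, compare
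Halpern's description of the essential central range \cite{Halpern}.

\begin{lem}\label{lem:cone}
Let $\theta : \A \to \Z$ be positive and essential. Let $r \in \Mul$ be a finite projection,
and $f \in \Mul$ a countably decomposable, properly infinite projection. Then
$a \mapsto \theta(a)f$ is a pointwise norm limit of maps $a \mapsto y^*\phi(a)y$ with
$y \in (1-r)\Mul f$.
\end{lem}

\begin{proof}
Fix self-adjoint $a_1,\dots,a_m \in \A$. It is enough to approximate on these elements in
each seminorm $|\cdot|_\chi$ separately. Indeed, such an approximation holds in norm on some
$z$ near $\chi$. By compactness of the spectrum of $\Z$, finitely many of these $z$ have
supremum $1$. Making them orthogonal, we take the sum of the corresponding elements $yz$.

So fix $\chi$ and put $\rho = \chi\circ\theta$. We may assume that $|f|_\chi = 1$, since
otherwise $y=0$ works. Consider the closed set
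\[
W = \Big\{ \lambda \in \mathbb{R}^m :
\inf_{y \in (1-r)\Mul f}\ \max_k |y^*\phi(a_k)y - \lambda_k f|_\chi = 0 \Big\}.
\]
We have to show that $(\rho(a_k))_k \in W$.

\emph{$W$ is a convex cone.} It contains $0$ and is stable under positive scalars. Let $y$
and $y'$ realize $\lambda$ and $\lambda'$ within $\epsilon$. Take $w$ from Lemma
\ref{lem:scalar} for the elements $y^*\phi(a_k)y'$, and take isometries $s_1,s_2$ of
$f\Mul f$ with $s_1^*s_2 = 0$. Then $yws_1 + y'ws_2$ realizes $\lambda+\lambda'$ within
$4\epsilon$, because each cross term is within $\epsilon$ of a multiple of $s_1^*s_2$ or of
its adjoint.

\emph{Separation.} Suppose that $(\rho(a_k))_k \notin W$. Then there are real numbers $c_k$
such that $\sum_k c_k\lambda_k \leq 0$ on $W$, while $a = \sum_k c_ka_k$ has $\rho(a)>0$.
Choose $\delta>0$ with $\rho((a-\delta)_+) > 0$, and put
\[
e_0 = \supp \phi((a-\delta)_+), \qquad e = e_0 \wedge (1-r).
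\]
As $\theta$ is essential, $e_0z$ is infinite for every $z$ near $\chi$. So is $ez$, because
$e_0 - e \precsim r$. Therefore the central support $z$ of the properly infinite part of $e$
is near $\chi$. By (\ref{eq:KR}) there is a $v$ with $v^*v = fz$ and $vv^* \leq e$. Thus
\[
v \in (1-r)\Mul f \qquad\text{and}\qquad v^*\phi(a)v \geq \delta fz.
\]
Apply Lemma \ref{lem:scalar} to the elements $v^*\phi(a_k)v$ with $\epsilon = 1/j$. The
resulting scalars $\lambda_k^{(j)}$ may be taken real, and they satisfy
\[
|\lambda^{(j)}_k| \leq \|a_k\| + 1, \qquad
\sum_k c_k\lambda_k^{(j)} \geq \delta - \frac1j\sum_k |c_k|.
\]
A cluster point $\lambda$ of $(\lambda^{(j)})_j$ lies in $W$ and has
$\sum_k c_k\lambda_k \geq \delta$. This is a contradiction.
\end{proof}

The following consequence takes the place of \cite[Lemma 3.4]{CGNN}, which concerns factors.

\begin{prop}\label{prop:essential}
Let $\theta = [\theta_{ij}] : \A \to \M_n(\Z)$ be completely positive and essential, and let
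$[m_{ij}] \in \M_n(\Mul)_+$. Put $\Phi(a) = \sum_{i,j}\theta_{ij}(a)m_{ij}$, and suppose
that $\Phi(1) \leq 1$. Then, for any finite projection $r$, $\Phi$ is a limit of maps
$y^*\phi(\cdot)y$, where $\|y\| \leq 1$ and $ry=0$.
\end{prop}

\begin{proof}
Let $f$ be countably decomposable and properly infinite. The map
$[a_{ij}] \mapsto \sum_{i,j} \theta_{ij}(a_{ij})$ from $\M_n(\A)$ to $\Z$ is positive, and it
is essential for $\phi\otimes \mathrm{id} : \M_n(\A) \to \M_n(\Mul)$. Apply Lemma
\ref{lem:cone} to it, with the projections $r \otimes 1$ and $f \otimes e_{11}$, and evaluate
at the elements $a \otimes e_{ij}$. We obtain a column $y_1,\dots,y_n \in (1-r)\Mul f$ with
\[
y_i^*\phi(a)y_j \approx \theta_{ij}(a)f
\]
in norm, as closely as we wish, for $a$ in any given finite set containing $1$.

Following \cite[Proposition 2.1]{Haagerup}, let $[c_{ij}]$ be the square root of
$[fm_{ij}f]$ and put $x_j = \sum_k s_kc_{kj}$, where $s_1,\dots,s_n$ are isometries of
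$f\Mul f$ with orthogonal ranges. Then $x_i^*x_j = fm_{ij}f$. Since $\theta_{ij}(a)$ is
central, $y = \sum_j y_jx_j$ satisfies $y^*\phi(a)y \approx f\Phi(a)f$ in norm. The case
$a=1$ shows that a slight rescaling makes $y$ a contraction. So the conclusion holds for
$f\Phi(\cdot)f$.

The projections $f$ in question are stable under finite suprema and under unitary
conjugation, so they increase to a central projection $z$. The projection $1-z$ is finite.
Otherwise it would dominate an infinite sequence of orthogonal, equivalent, nonzero countably
decomposable projections, and their sum would be another such $f$. As $\theta$ is essential,
it follows that $(1-z)\Phi = 0$. Hence $f\Phi(\cdot)f \to \Phi$.
\end{proof}

\section{Uniqueness for arbitrary von Neumann algebra codomains}

To apply Proposition \ref{prop:essential} we need semidiscreteness relative to the centre.
It comes from the usual passage through the crossed product (see \cite[Section 9.3]{BO}). For
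a related approximation result over the centre, see \cite[Theorem 2.1]{Magajna}.

\begin{lem}\label{lem:factor}
Let $\N$ be an injective von Neumann algebra and $\Z$ a unital von Neumann subalgebra of its
centre. Then $\mathrm{id}_\N$ is a limit of completely positive contractions of the form
\[
T(x) = \sum_{i,j=1}^n \theta_{ij}(x)m_{ij},
\]
where $\theta : \N \to \M_n(\Z)$ is completely positive and $\Z$-linear, and
$[m_{ij}] \in \M_n(\N)_+$.
\end{lem}

\begin{proof}
Suppose first that $\N$ has a faithful normal semifinite trace. Let $p$ be a projection of
finite trace, and $F$ a finite dimensional unital *-subalgebra of $p\N p$. Let $E$ be the
trace preserving expectation of $p\N p$ onto the algebra $\Z F$ generated by $\Z p$ and $F$.
By (B), and since the projections $p$ increase to $1$, the identity is a limit of the maps
$T(x) = E(pxp)$.

These maps have the required form. Let $m_{ij}$ be matrix units for $F$, with $m_{ij} = 0$
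when $i$ and $j$ belong to different blocks. Let $z_i$ be the least projection of $\Z$ above
$m_{ii}$. Sending $zm_{ij}$ to $zz_i \otimes e_{ij}$, for $z \in \Z$ and $m_{ij} \neq 0$,
defines a $\Z$-linear *-homomorphism $\iota : \Z F \to \M_n(\Z)$. Take
$\theta = \iota\circ T$.

In general, let $\sigma$ be a modular group of $\N$, and let
$\pi : \N \to \R = \N \rtimes_\sigma \mathbb{R} \subseteq \N \vt \mathbb{B}(L^2(\mathbb{R}))$
be the canonical embedding. By (A) and (C), $\R$ is injective and semifinite. As $\sigma$
fixes the centre, $\pi(z) = z \otimes 1$ is central in $\R$ for $z \in \Z$. Slicing by the
unit vector $\delta^{-1/2}1_{[0,\delta]}$ gives a normal, unital, completely positive,
$\Z$-linear map $S_\delta : \R \to \N$, and
\[
S_\delta(\pi(x)) = \frac1\delta\int_0^\delta \sigma_{-t}(x)\,dt \longrightarrow x
\qquad (\delta \to 0).
\]
So $\mathrm{id}_\N$ is a limit of maps $S_\delta\circ T\circ\pi$, with $T$ as above for $\R$.
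These have the required form, with data $\theta\circ\pi$ and $[S_\delta(m_{ij})]$.
\end{proof}

\begin{lem}\label{lem:unitary}
Let $\phi,\psi : \A \to \Mul$ be unital *-homomorphisms, and let $\B$ be a weak* dense unital
C*-subalgebra of $\Mul$. If $\psi$ is a limit of maps $v^*\phi(\cdot)v$ with $v$ a
contraction in $\Mul$, then it is a limit of maps $u^*\phi(\cdot)u$ with $u$ a unitary in
$\B$.
\end{lem}

\begin{proof}
Let $\omega$ be the average of given normal states $\omega_1,\dots,\omega_k$, and let
$\epsilon>0$. Since the maps are unital, we may use only contractions $v$ with
$\omega(v^*v) > 1-\epsilon$. By the theorems of Russo--Dye \cite{RussoDye} and Kaplansky, the
convex hull of the unitaries of $\B$ is weak* dense in the unit ball of $\Mul$. So some
unitary $u \in \B$ has $\mathrm{Re}\,\omega(v^*u) > 1-\epsilon$. Then
$\|u-v\|_\omega^2 < 2\epsilon$, and for all $x \in \Mul$,
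\[
|\omega_i(u^*xu - v^*xv)| \leq 2\|x\|\,\|u-v\|_{\omega_i} \leq 2\|x\|\sqrt{2k\epsilon}.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
Let $\phi,\psi : \A \to \Mul$ be unital *-homomorphisms, where $\A$ is nuclear or $\Mul$ is
semidiscrete. Suppose that $\tau\circ\phi = \tau\circ\psi$ on $\A_+$ for all normal traces
$\tau$. Then $\psi$ is a limit of maps $v^*\phi(\cdot)v$ with $v$ a contraction in $\Mul$.
\end{prop}

\begin{proof}
Let $\Z$ be the centre of $\Mul$. By (A), $\psi(\A)$ and $\Z$ lie in an injective von Neumann
subalgebra $\N$: take either $\Mul$, or the weak closure of the image of the nuclear algebra
$\A \otimes \Z$.

Let $\D$ be the *-algebra of locally constant functions from the spectrum of $\Z$ to $\A$.
Its elements are the finite sums $\sum_i a_i \otimes z_i$, with orthogonal central
projections $z_i$. Extend the two maps to $\D$ by $\phi(a \otimes z) = \phi(a)z$ and
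$\psi(a \otimes z) = \psi(a)z$. Since each $\tau(z\,\cdot)$ is a normal trace, we still have
$\tau\circ\phi = \tau\circ\psi$ on $\D_+$. Put
\[
\J = \{ d \in \D : \phi(d) \text{ has finite rank} \}, \qquad
q = \bigvee_{d \in \J_+} \supp\psi(d) \in \N.
\]
As $\J$ is a self-adjoint ideal, $(1-q)\psi(\J) = 0$, and $q$ is invariant under conjugation
by $\psi(u)$ for unitaries $u \in \A$. So $q$ commutes with $\psi(\A)$. We approximate
$q\psi$ and $(1-q)\psi$ on $\A$ separately.

\smallskip
\emph{Step 1: $q\psi$ is a limit of maps $x^*\phi(\cdot)x$, with $x \in \Mul q$ a contraction
of finite rank.}

Let $h = d(1+d)^{-1}$ with $d \in \J_+$. Then $h \in \J_+$, and $\psi(h)$ increases to $q$ as
$d$ increases. By Lemmas \ref{lem:dimension} and \ref{lem:comparison}, $e = \supp\psi(h)$ is
equivalent to the finite projection $\supp\phi(h)$. So $g = e \vee \supp\phi(h)$ is finite.
Both maps send the *-algebra $h\D h$ into $g\Mul g$. There they agree under all normal tracial
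states, since these extend to $\Mul$. Moreover $\psi(h\D h)$ lies in the injective algebra
$e\N e + \mathbb{C}(g-e)$. Proposition \ref{prop:finite} gives unitaries $u_\alpha$ of
$g\Mul g$ with $u_\alpha^*\phi(hah)u_\alpha \to \psi(hah)$ for all $a \in \A$. With
$x_\alpha = \phi(h)u_\alpha q$, we get
\[
x_\alpha^*\phi(a)x_\alpha \longrightarrow \psi(h)\psi(a)\psi(h).
\]
Now let $\psi(h)$ increase to $q$.

\smallskip
\emph{Step 2: for any finite projection $r$, $(1-q)\psi$ is a limit of maps
$y^*\phi(\cdot)y$, with $y \in (1-r)\Mul(1-q)$ a contraction.}

Let $T$ and $\theta$ be as in Lemma \ref{lem:factor}. The completely positive map
$a \mapsto \theta((1-q)\psi(a))$ is essential. Indeed, if $z\phi(a)$ has finite rank, then
$a \otimes z \in \J$, and so
\[
z\,\theta((1-q)\psi(a)) = \theta((1-q)\psi(a \otimes z)) = 0.
\]
Thus Proposition \ref{prop:essential} applies to $a \mapsto T((1-q)\psi(a))$. Let $T$ tend to
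the identity, and replace each $y$ by $y(1-q)$.

\smallskip
\emph{Step 3: addition.}

Let $\F \subseteq \A$ be a finite self-adjoint set containing $1$. First choose $x$ by Step 1.
Let $r$ be the supremum of the range projections of the elements $\phi(a)x$, $a \in \F$. This
projection is finite, and we choose $y$ by Step 2. For $a \in \F$ we have
$y^*\phi(a)x = 0 = x^*\phi(a)y$, so $v = x+y$ satisfies
\[
v^*\phi(a)v = x^*\phi(a)x + y^*\phi(a)y.
\]
The right side can be made to lie in any given weak* neighbourhood of $\psi(a)$. The case
$a=1$ gives $v^*v \leq q + (1-q) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Lemma \ref{lem:dimension} gives $(1) \Rightarrow (2)$. Together with Lemma
\ref{lem:comparison}, it gives $(2) \Rightarrow (1)$ under the countability assumption. We
have $(3) \Rightarrow (2)$ because normal traces are unitarily invariant and weak* lower
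semicontinuous. No amenability has been used so far.

Assume (2), and extend $\phi$ and $\psi$ to unital maps on $\tilde\A$. Let $(e_\lambda)$ be an
increasing approximate unit of $\A$ and let $b \in \tilde\A_+$. By nondegeneracy,
$\phi(b^{1/2}e_\lambda b^{1/2})$ increases to $\phi(b)$, and likewise for $\psi$. So (2) holds
on $\tilde\A$. By Proposition \ref{prop:main} and Lemma \ref{lem:unitary} (with $\B = \Mul$),
$\psi$ is a limit of unitary conjugates of $\phi$. Exchanging $\phi$ and $\psi$ gives (3).
\end{proof}

\section{Uniqueness for unital C*-algebra codomains}

\begin{prop}\label{prop:Cstar}
Let $\phi,\psi : \A \to \B$ be unital *-homomorphisms of C*-algebras, with $\A$ nuclear. They
are weakly approximately unitarily equivalent exactly when they have the same C*-rank.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dimension}, equality of C*-rank means that $\tau\circ\phi = \tau\circ\psi$
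on $\A_+$ for all lower semicontinuous traces $\tau$ on $\B$.

This condition is necessary. The sets $\{ b \in \B_+ : \tau(b) \leq t \}$ are convex and norm
closed, hence weakly closed, and they are unitarily invariant.

It is also sufficient. Normal traces on $\B^{**}$ restrict to lower semicontinuous traces on
$\B$, so Proposition \ref{prop:main} applies with $\Mul = \B^{**}$, in both directions. Lemma
\ref{lem:unitary} gives unitaries in $\B$, and the weak* topology of $\B^{**}$ restricts to
the weak topology of $\B$.
\end{proof}

\section{Semidiscreteness from uniqueness}

One pair of maps, modelled on those in \cite[Theorems 6.2 and 7.1]{CGNN}, serves for both
converses.

Let $\A \neq 0$ be a C*-subalgebra of a von Neumann algebra $\Pa$, with nondegenerate
inclusion, so that $\tilde\A = \A + \mathbb{C}1_\Pa$. Take a faithful nondegenerate
representation $\pi_0$ of $\A$ on an infinite dimensional Hilbert space $\h_0$, separable if
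$\A$ is. It extends to a faithful unital representation of $\tilde\A$. Put
$\h = \h_0 \otimes \h_0$ and $\pi = \pi_0 \otimes 1$.

Let $(\xi_k)$ be an orthonormal basis of $\h_0$, and let $v_k \in \mathbb{B}(\h)$ be an
isometry with range $\xi_k \otimes \h_0$. Let $s$ be one of the $v_k$. Let
$\B \subseteq \Pa \vt \mathbb{B}(\h)$ be the unital C*-algebra generated by $\A \otimes 1$,
$1 \otimes \pi(\A)$ and the $1 \otimes v_k$; it is separable if $\A$ is. Define unital
*-homomorphisms $\phi,\psi : \tilde\A \to \B$ by
\begin{equation}\label{eq:test}
\phi(a) = 1 \otimes \pi(a), \qquad
\psi(a) = a \otimes (1-ss^*) + 1 \otimes s\pi(a)s^*.
\end{equation}
Their restrictions to $\A$ are nondegenerate as maps into $\Pa \vt \mathbb{B}(\h)$.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item[(a)] $\phi$ and $\psi$ have the same W*-rank in $\Pa \vt \mathbb{B}(\h)$, and the same
C*-rank in $\B$.
\item[(b)] Suppose that $\phi|_\A$ and $\psi|_\A$ are weak* approximately unitarily
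equivalent in $\Pa \vt \mathbb{B}(\h)$. Let $\Pa_0$ be a weak* dense C*-subalgebra of $\Pa$.
Then the inclusion $\A \to \Pa$ is a limit of compositions $\A \to \M_n \to \Pa_0$ of
completely positive contractions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $a \in \tilde\A_+$ be nonzero, and choose $k$ with
$c = \langle \pi_0(a)\xi_k,\xi_k\rangle > 0$. If $b$ is $\phi(a)$ or $\psi(a)$, then
$w^*bw = c1$ for an isometry $w \in \B$, namely $1 \otimes v_k$ or $1 \otimes sv_k$. Hence
$\supp b \sim 1$, and $c\,\tau(1) \leq \tau(b) \leq \|a\|\tau(1)$ for every trace $\tau$ on
$\B$. Since $\B$ contains two isometries with orthogonal ranges, $\tau(1)$ is $0$ or $\infty$.
So $\tau(b) = \tau(1)$ in both cases, and Lemma \ref{lem:dimension} applies.

(b) Let $E : \Pa \vt \mathbb{B}(\h) \to \Pa$ be the slice map given by a unit vector in
$\ker s^*$. It is normal, and $E(\psi(a)) = a$. So the inclusion is a limit of maps
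$E(u^*\phi(\cdot)u)$ with $u$ unitary. By Kaplansky's theorem we may replace $u$ by a
contraction $w$ in the algebraic tensor product of $\Pa_0$ with the finite rank operators.
Then $w \in \Pa_0 \otimes p\mathbb{B}(\h)p$ for a finite rank projection $p$, and
$E(w^*\phi(\cdot)w)$ is the composition of
\[
a \mapsto p\pi(a)p \in p\mathbb{B}(\h)p \qquad\text{and}\qquad
t \mapsto E(w^*(1 \otimes t)w) \in \Pa_0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semidiscrete}]
The ``only if'' part is contained in Theorem \ref{thm:uniqueness}. For the converse, let $\A$
be the unital C*-algebra generated by a finite subset of $\Mul$, and take
$\Pa = \Pa_0 = \Mul$. Since $\Mul$ is properly infinite and $\h$ is separable,
$\Mul \vt \mathbb{B}(\h) \cong \Mul$. By Lemma \ref{lem:test} and the hypothesis, the
inclusion $\A \to \Mul$ is a limit of compositions $\A \to \M_n \to \Mul$ of completely
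positive contractions. Arveson's extension theorem extends the first of the two maps to
$\Mul$. As the finite subset was arbitrary, $\Mul$ is semidiscrete.
\end{proof}

\section{Nuclearity from uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nuclear}]
Theorem \ref{thm:uniqueness} gives $(1) \Rightarrow (2)$. Proposition \ref{prop:Cstar},
applied to $\tilde\A$, gives $(1) \Rightarrow (3)$.

Assume (2) or (3), and form the pair (\ref{eq:test}) with $\Pa = \A^{**}$. By Lemma
\ref{lem:test}(a), either assumption makes $\phi|_\A$ and $\psi|_\A$ weak* approximately
unitarily equivalent in $\A^{**} \vt \mathbb{B}(\h)$. Now apply Lemma \ref{lem:test}(b) with
$\Pa_0 = \A$. It shows that $\mathrm{id}_\A$ is a pointwise weak limit of compositions
$\A \to \M_n \to \A$ of completely positive contractions. These compositions form a convex
set, as one sees by taking block diagonal sums. By the Hahn--Banach theorem, $\mathrm{id}_\A$
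is also a pointwise norm limit of them. Thus $\A$ is nuclear.

If $\A$ is separable, then so is the algebra $\B$ used here. Also,
$\A^{**} \vt \mathbb{B}(\h)$ is then a direct product of algebras with separable predual, and
weak* approximate unitary equivalence can be checked in each summand. This proves the last
assertion.
\end{proof}

\end{document}
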